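\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Pb}{\bar\Phi}
\newcommand{\bx}{\mathbf x}
\newcommand{\bd}{\mathbf d}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\allowdisplaybreaks

\title{The Exact Null Limit of Page's Sequential Procedure\\ in Time Series Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Page's CUSUM procedure for monitoring a regression model is calibrated by the law of a two-parameter Wiener functional, whose quantiles have so far been simulated. We determine this law. For every boundary exponent $0\le\g<1/2$, for one- and two-sided detectors, and for closed- and open-end monitoring, the limiting false alarm probability is a normal mixture of explicit convergent series. In the open-end case with $\g=0$ we obtain closed forms. The one-sided probability at threshold $c$ is then $1-\Phi(c)+\vp(c)/c$ and the two-sided one is twice this, both up to $7e^{-9c^2/2}$ for $c\geq1$. For general $\g$ a single integral gives an upper bound valid at every threshold, and an approximation whose relative error vanishes as $c\to\infty$, uniformly in $\g$.
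\end{abstract}

\section{Introduction}\label{sec1}

A regression model that has been fitted to a stable stretch of data usually stays in use while new observations arrive. Its user wants to be warned soon after the coefficients have changed, and wants to know the probability of being warned when they have not. In the framework of \citet{CSW}, an alarm is raised when a detector computed from the residuals crosses a boundary. The height of the boundary is read off from a limit theorem in which the training sample grows. A procedure of this type is only as accurate as our knowledge of the limit law.

\citet{HHKS} and \citet{AHHK} studied the ordinary cumulative sum (CUSUM) of the residuals, with a family of boundaries indexed by $\g\in[0,1/2)$. To obtain a faster reaction to late changes, \citet{F} adapted the detector of \citet{Page} to this setting. His main theorem states that under the null hypothesis the two-sided statistic converges in law to
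\begin{equation}\label{func}
\sup_{0<t<1}\ \sup_{0\le s\le t}\ \frac1{t^{\g}}\Big|W(t)-\frac{1-t}{1-s}W(s)\Big|,
\end{equation}
where $W$ is a Wiener process. The quantiles of \eqref{func} and of its one-sided analogue were simulated there.

The procedure has since been carried over to estimating functions \citep{KW}, to $U$-statistics \citep{KS}, to random coefficient autoregressions \citep{HT} and to time series in metric spaces \citep{BHT}; see \citet{AK} for a review. These papers enlarge the class of models but leave the limit in the form of a functional. For $\g=0$ the limit law is classical for the ordinary CUSUM, and \citet{GKD} found it for a detector of their own, which leads to the range of $W$. To our knowledge no formula has been available for Page's detector, for any $\g$. We give one for every $\g$.

The problem amounts to finding the probability that the rise or the fall of a Brownian motion with a normally distributed drift reaches a moving boundary. Constant boundaries were treated by \citet{NR} and \citet{Taylor}. Linear boundaries for reflected Brownian motion without drift go back to \citet{Doob}; see \citet{SY}. Here drift and moving boundary occur together, and in the two-sided case the relevant process is two-dimensional. We adapt three known ideas. The first is that one arm of a two-sided CUSUM is at zero when the other signals \citep[Chapter II]{Sieg}. The second is the use of Volterra equations of the second kind for passage densities \citep{BNR,GNRS,Durbin}. The third is the method of images \citep{Lerche}.

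Section~\ref{sec2} describes the model. Section~\ref{sec3} defines the detectors and states the results, and Section~\ref{sec4} turns them into critical values. All proofs are in Section~\ref{sec5}.

\section{Model and assumptions}\label{sec2}

We observe
\[
y_i=\bx_i^\top\bbeta_i+\eps_i,\qquad i\ge1,
\]
with random regressors $\bx_i\in\R^p$. The first $m$ observations form the training sample, in which $\bbeta_i=\bbeta_0$. We work throughout under the null hypothesis
\[
H_0:\quad \bbeta_i=\bbeta_0\quad\text{for all } i>m .
\]
Let $\widehat\bbeta_m$ be an estimator computed from the training sample and put $\hat\eps_i=y_i-\bx_i^\top\widehat\bbeta_m$. Our assumptions are the following.
\begin{enumerate}[\bf({A}.1)]
\item $\{\bx_i\}$ is stationary, and $k^{-1}\sum_{i\le k}\bx_i\to\bd$ almost surely for some $\bd\in\R^p$.
\item $\widehat\bbeta_m-\bbeta_0=O_P(m^{-1/2})$ and $\sum_{i\le m}\hat\eps_i=0$.
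\item There are $\sigma>0$, $\xi<1/2$ and, for each $m$, independent Wiener processes $W_{0,m},W_{1,m}$ with
\[
\sup_{k\ge1}k^{-\xi}\Big|\sum_{i=m+1}^{m+k}\eps_i-\sigma W_{1,m}(k)\Big|=O_P(1),\qquad
\sum_{i=1}^m\eps_i-\sigma W_{0,m}(m)=O_P(m^\xi).
\]
An estimator $\hat\sigma_m$ with $\hat\sigma_m\to\sigma$ in probability is given.
\end{enumerate}
The identity in (A.2) holds for least squares with an intercept, and it is also used in the proof of \citet{F}. Condition (A.3) is taken from that paper, where examples can be found. Condition (A.1) holds for all ergodic stationary regressors with a finite mean. It follows, by the Borel--Cantelli lemma, from the moment bound of order $\nu>2$ imposed there. Errors and regressors need not be independent. These relaxations are routine, and convergence theorems under high-level conditions can be found in \citet{KW}. What is new below is the evaluation of the limit.

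\section{The procedures and their asymptotic null distributions}\label{sec3}

Let $\widehat Q(m,k)=\sum_{m<i\le m+k}\hat\eps_i$. Page's one- and two-sided detectors are
\[
\widehat Q_P^u(m,k)=\max_{0\le i\le k}\big(\widehat Q(m,k)-\widehat Q(m,i)\big),\qquad
\widehat Q_P(m,k)=\max_{0\le i\le k}\big|\widehat Q(m,k)-\widehat Q(m,i)\big| .
\]
They are compared with a multiple of
\[
g(m,k)=m^{1/2}\Big(1+\frac km\Big)\Big(\frac k{k+m}\Big)^{\g},\qquad 0\le\g<1/2 .
\]
Fix a horizon $T\in(0,\infty]$ and a threshold $c>0$. An alarm is raised if and only if $\cS_{1,m}>c$, respectively $\cS_{2,m}>c$, where
\[
\cS_{1,m}=\sup_{1\le k\le mT}\frac{\widehat Q^u_P(m,k)}{\hat\sigma_m\,g(m,k)},\qquad
\cS_{2,m}=\sup_{1\le k\le mT}\frac{\widehat Q_P(m,k)}{\hat\sigma_m\,g(m,k)} .
\]
The downward detector has the same limit law as $\widehat Q_P^u$, by symmetry.

Write $\vp$ for the standard normal density, $\Pb$ for its upper tail, and $\vp_r(x)=r^{-1/2}\vp(x/\sqrt r)$. Put
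\[
b(t)=c\,t^{\g}(1+t)^{1-\g}.
\]
For $\mu\in\R$, $0\le s<t$ and $y\ge0$ define, with $r=t-s$ and $z=b(t)$,
\begin{align}
J_\mu(s,y;t)={}&\Big(\frac{z-y}r-b'(t)\Big)\vp_r(z-y-\mu r)
+e^{2\mu z}\Big(\frac{z+y}r-b'(t)-2\mu\Big)\vp_r(z+y+\mu r)\notag\\
&+2\mu\big(b'(t)+\mu\big)e^{2\mu z}\,\Pb\Big(\frac{z+y+\mu r}{\sqrt r}\Big).\label{J}
\end{align}
For a sign vector $\be\in\{-1,1\}^n$ let
\[
I_{\be}(\mu)=\int_{0<t_1<\dots<t_n<T}\ \prod_{i=1}^nJ_{e_i\mu}(t_{i-1},z_{i-1};t_i)\,dt_1\cdots dt_n,
\]
where $t_0=z_0=0$ and, for $i\ge1$, $z_i=b(t_i)$ if $e_{i+1}=e_i$ and $z_i=0$ otherwise.

\begin{theorem}\label{T1}
Assume $H_0$ and \textup{(A.1)--(A.3)}, and let $0\le\g<1/2$, $0<T\le\infty$ and $c>0$. Then for $j=1,2$
\[
\lim_{m\to\infty}P(\cS_{j,m}>c)=\Psi_j:=\int_{\R}p_j(\mu)\vp(\mu)\,d\mu,
\]
where
\[
p_1(\mu)=\sum_{n\ge1}(-1)^{n-1}I_{(1,\dots,1)}(\mu),\qquad
p_2(\mu)=\sum_{n\ge1}(-1)^{n-1}\sum_{\be\in\{-1,1\}^n}I_{\be}(\mu),
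\]
except that for $T=\infty$ we put $p_1(\mu)=1$ if $\mu\ge c$ and $p_2(\mu)=1$ if $|\mu|\ge c$. The $n$-th term of each series is at most $C^n/\Gamma(1+n(1/2-\g))$ in absolute value, where $C=C(c,\g,T,\mu)$.
\end{theorem}

For $T=\infty$, $\Psi_2$ is the probability that \eqref{func} exceeds $c$. Thus Theorem~\ref{T1} and the results below also apply to every other procedure with this limit, such as the one based on squared residuals in \citet{F}.

For $\g=0$ and $T=\infty$ there are closed forms. For $x<1$, $\kappa\ge|x|$ and $n\ge0$ let
\begin{equation}\label{Rw}
R_n(\kappa,x)=2n+1+\sqrt{\kappa^2+1-2x},\qquad
\omega_n(\kappa,x)=(-1)^n\frac{2R_n}{R_n+x}\prod_{i=0}^{n-1}\frac{R_i-x}{R_i+x},
\end{equation}
where $R_i=R_i(\kappa,x)$. For $|x|<1$ and $\bn=(n_1,\dots,n_\ell)\in\mathbb N_0^\ell$ put $x_i=(-1)^{i-1}x$ and
\[
\kappa_0=|x|,\qquad \kappa_i=R_{n_i}(\kappa_{i-1},x_i),\qquad
\kappa_{\bn}(x)=\kappa_\ell,\qquad w_{\bn}(x)=\prod_{i=1}^\ell\omega_{n_i}(\kappa_{i-1},x_i).
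\]
The algebraic functions $\kappa_\bn$ and $w_\bn$ do not depend on $c$.

\begin{theorem}\label{T2}
Let $\g=0$, $T=\infty$ and $c>0$.
\begin{enumerate}[a)]
\item The one-sided limit is
\begin{align*}
\Psi_1&=\Pb(c)+\sum_{n\ge1}(-1)^{n-1}\int_{(2n-1)c}^\infty\frac u{nc}\binom{u/c-n-1}{n-1}\vp(u)\,du\\
&=\Pb(c)+\frac{\vp(c)}c-\frac{\Pb(3c)}{2c^2}+\cdots .
\end{align*}
Stopping the series at an odd $n$ gives an upper bound, and stopping at an even $n$ gives a lower bound.
\item The two-sided limit is
\[
\Psi_2=2\Pb(c)+2c\sum_{\ell\ge1}(-1)^{\ell-1}\sum_{\bn\in\mathbb N_0^\ell}\int_{-1}^1w_{\bn}(x)\,\vp\big(c\,\kappa_{\bn}(x)\big)\,dx,
\]
and the series converges absolutely.
\item For $c\ge1$ and $j=1,2$,
\[
0\le j\Big(\Pb(c)+\frac{\vp(c)}c\Big)-\Psi_j\le7e^{-9c^2/2}.
\]
\end{enumerate}
\end{theorem}

For $\g>0$ we have no closed form, and we know of none for the ordinary CUSUM either. The tail is nevertheless described, over the whole range of $\g$, by the single integral
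\begin{equation}\label{M}
M=M(c,\g)=2\Pb(c)+\frac{4\g}{1-2\g}\int_c^\infty\frac{\vp(u)}{1+(c/u)^{2/(1-2\g)}}\,du .
\end{equation}

\begin{theorem}\label{T3}
Let $T=\infty$ and $j=1,2$.
\begin{enumerate}[a)]
\item For all $c>0$ and $0\le\g<1/2$ we have $\Psi_j\le j(1+c^{-2})^2M$.
\item There is an absolute constant $C$ such that, for all $c>0$ and $0\le\g<1/2$,
\[
\Psi_j\ge jM\big(1-C(c^{-2}+M)\big).
\]
\item We have
\[
\lim_{c\to\infty}\ \sup_{0\le\g<1/2}\Big|\frac{\Psi_j}{1-e^{-jM}}-1\Big|=0 .
\]
\end{enumerate}
\end{theorem}

The range of $\g$ cannot be enlarged, because \eqref{func} is infinite for $\g\geq1/2$. Part c) describes how the law escapes to infinity as $\g\uparrow1/2$.

\section{Critical values}\label{sec4}

Let $T=\infty$ and let $c_j(\g,\alpha)$ solve $\Psi_j=\alpha$. For $\g=0$ and the usual levels, Theorem~\ref{T2} reduces this to the equation
\begin{equation}\label{crit}
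\Pb(c)+\vp(c)/c=\alpha/j .
\end{equation}
Table~\ref{tab} compares its solutions with the simulated values of \citet{F}. At these levels the error bounds in Theorem~\ref{T2} are below $10^{-6}$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
$\alpha$&0.010&0.025&0.050&0.100\\
\midrule
$c_1(0,\alpha)$ from \eqref{crit}&2.5961&2.2695&1.9979&1.6995\\
$c_1(0,\alpha)$ simulated&2.5955&2.2564&1.9897&1.6924\\
\midrule
$c_2(0,\alpha)$ from \eqref{crit}&2.8235&2.5195&2.2695&1.9979\\
$c_2(0,\alpha)$ simulated&2.8262&2.5188&2.2599&1.9914\\
\bottomrule
\end{tabular}
\caption{Critical values for $\g=0$ and an open-end horizon.}\label{tab}
\end{table}

For any $\g$, the solution of $j(1+c^{-2})^2M=\alpha$ gives a procedure of asymptotic level at most $\alpha$. By Theorem~\ref{T3}, its level divided by $\alpha$ tends to one as $\alpha\to0$, uniformly in $\g$. Two special cases of that theorem are
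\begin{align*}
\Psi_j&\sim j\,\frac{2-2\g}{1-2\g}\,\Pb(c)&&\text{as $c\to\infty$ with $\g$ fixed},\\
\Pb\big(c_j(\g,\alpha)\big)&\sim\frac{1-2\g}{2j}\log\frac1{1-\alpha}&&\text{as $\g\uparrow1/2$ with $\alpha$ fixed}.
\end{align*}

\section{Proofs}\label{sec5}

Let $B$ be a Wiener process and $Z$ an independent standard normal variable. Put
\[
X(t)=B(t)+tZ,\qquad U(t)=X(t)-\min_{s\le t}X(s),\qquad D(t)=\max_{s\le t}X(s)-X(t).
\]
A comparison of covariances shows that
\begin{equation}\label{XW}
X(t)=(1+t)W\big(t/(1+t)\big),\qquad Z=W(1),
\end{equation}
for a Wiener process $W$ on $[0,1]$. Let $\tau_+$ and $\tau_-$ be the first times $t>0$ at which $U(t)\ge b(t)$ and $D(t)\ge b(t)$, respectively, and let $\tau=\min(\tau_+,\tau_-)$. The law of the iterated logarithm gives $\tau>0$ almost surely.

We write $P_\mu$ and $E_\mu$ for probability and expectation given $Z=\mu$. Under $P_\mu$ the process $U$ is a reflected Brownian motion with drift $\mu$, and $D$ is one with drift $-\mu$. The process $U$ is strong Markov, and \citep[Chapter 3]{Har}
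\begin{equation}\label{Fbar}
\bar F(r,y,z):=P_\mu\big(U(s+r)>z\mid U(s)=y\big)=\Pb\Big(\frac{z-y-\mu r}{\sqrt r}\Big)+e^{2\mu z}\,\Pb\Big(\frac{z+y+\mu r}{\sqrt r}\Big).
\end{equation}
Its transition density is
\begin{equation}\label{q}
q(r,y,z)=\vp_r(z-y-\mu r)+e^{2\mu z}\Big[\vp_r(z+y+\mu r)-2\mu\,\Pb\Big(\frac{z+y+\mu r}{\sqrt r}\Big)\Big].
\end{equation}

The boundary $b$ is increasing and concave. It satisfies $b(t)\ge c\max(t,t^\g)$, $c\le b'(t)\le b(t)/t$ and $|b''(t)|\le ct^{-3}$. Moreover $tb'(t)=b(t)(\g+t)/(1+t)$ is increasing and at least $c\g t^\g$. For $0<s<t$ put $r=t-s$, $\Delta=b(t)-b(s)$ and $\delta=\Delta-rb'(t)$. Since $\Delta\le rb'(s)\le rb'(t)t/s$, we have
\begin{equation}\label{delta}
0\le\delta\le\Delta r/t .
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

\begin{lemma}\label{L1}
Under the assumptions of Theorem~\ref{T1},
\[
P(\cS_{1,m}>c)\to P(\tau_+<T),\qquad P(\cS_{2,m}>c)\to P(\tau<T).
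\]
\end{lemma}

\begin{proof}
Let $Q(m,k)=\sum_{m<i\le m+k}\eps_i-\frac km\sum_{i\le m}\eps_i$. By (A.2),
\[
Q(m,k)-\widehat Q(m,k)=\Big(\sum_{i=m+1}^{m+k}(\bx_i-\bd)-\frac km\sum_{i=1}^m(\bx_i-\bd)\Big)^{\!\top}(\widehat\bbeta_m-\bbeta_0).
\]
Use $\sqrt m\,g(m,k)\ge\max(k,\sqrt m)$ and treat $k\le K$ and $k>K$ separately, with $K$ large. Then (A.1) and (A.2) give $\sup_k|Q-\widehat Q|/g=o_P(1)$.

We may assume $\xi\ge\g$. Then $g(m,k)\ge\max(m^{1/2-\xi}k^\xi,\,km^{-1/2})$, so (A.3) gives
\[
\sup_k\Big|Q(m,k)-\sigma\Big(W_{1,m}(k)-\frac kmW_{0,m}(m)\Big)\Big|\Big/g(m,k)=O_P(m^{\xi-1/2}).
\]
As $g$ increases in $k$, these errors change the suprema of Page's detectors by at most twice their size. Let $b_1=b/c$. By scaling, $\cS_{1,m}$ is, up to $o_P(1)$, distributed as the supremum of $(X(t)-X(s))/b_1(t)$ over the pairs $s\le t\le T$, $t>0$, on the grid $m^{-1}\mathbb N_0$. By continuity, this converges almost surely to the supremum $\cS_1$ over all pairs, which is finite and positive. In the same way $\cS_{2,m}$ converges in law to the supremum $\cS_2$ of the absolute values. For $T=\infty$, \eqref{XW} turns $\cS_2$ into \eqref{func}.

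It remains to see that $\cS_1$ has no atoms. Fix the path of $B$ and the value of $Z$, and let $(s_n,t_n)$ be a maximizing sequence. Suppose that $(t_n-s_n)/b_1(t_n)\to0$ along a subsequence. Along a further subsequence, $t_n\to0$, or $t_n\to\infty$, or $t_n$ has a finite positive limit and $t_n-s_n\to0$. In each case $(B(t_n)-B(s_n))/b_1(t_n)\to0$, which contradicts $\cS_1>0$. Hence $\cS_1$ is strictly increasing in $Z$, and so it has no atoms. Neither has $\cS_2$, which is the maximum of two variables with the law of $\cS_1$. Finally $\{\cS_1>c\}\subset\{\tau_+<T\}\subset\{\cS_1\ge c\}$, and likewise for $\cS_2$ and $\tau$.
\end{proof}

\begin{lemma}\label{L2}
If $\tau=\tau_-<\infty$, then $U(\tau)=0$. If $\tau=\tau_+<\infty$, then $D(\tau)=0$.
\end{lemma}

\begin{proof}
The sum $U(t)+D(t)$ is the range of $X$ on $[0,t]$, which equals $\max_{s\le t}\max(U(s),D(s))$. Since $b$ is increasing, $U(\tau)+D(\tau)\le b(\tau)$.
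\end{proof}

\begin{lemma}\label{L3}
Let $T<\infty$ and $\mu\in\R$, or $T=\infty$ and $\mu<c$. There is $C=C(c,\g,T,\mu)$ such that, for $0\le s<t<T$ and $y\in\{0,b(s)\}$,
\[
|J_\mu(s,y;t)|\le C(1+t)^{-2}\max(1,r^{-1/2-\g}).
\]
\end{lemma}

\begin{proof}
Write $J_\mu=J^{(1)}+J^{(2)}$. Here $J^{(1)}=\delta r^{-1}\vp_r(\Delta-\mu r)$ is the first summand of \eqref{J} if $y=b(s)>0$, and $J^{(1)}=0$ otherwise. In particular $J^{(1)}=0$ for $\g=0$.

First let $t$ range over a bounded interval. The terms of $J^{(2)}$ consist of a factor $O(r^{-3/2})$ and of $\vp$ or $\Pb$ evaluated at a point above $cr^{\g-1/2}-C$. Hence $J^{(2)}$ is bounded. For $\g>0$, \eqref{delta} and $\Delta\ge rb'(t)$ give
\[
J^{(1)}\le\frac{C\Delta}{t\sqrt r}\,e^{-\Delta^2/(4r)}\le\frac{C\sqrt r}{t\Delta}\le\frac C{tb'(t)\sqrt r}\le Cr^{-1/2-\g}.
\]

Now let $t\ge1$ and $\mu<c$. Then $J^{(1)}\le\delta r^{-3/2}e^{-(c-\mu)^2r/2}$. We have $\delta\le Cr^2t^{-3}$ if $r\le t/2$, and $\delta\le2ct$ otherwise. So $J^{(1)}\le Ct^{-3}$. Next let $\mu^+=\max(\mu,0)$. Since $0\le y\le z$,
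\[
e^{2\mu z}\vp_r(z+y+\mu r)\le\vp_r(z-\mu^+r),\qquad z-\mu^+r\ge(c-\mu^+)t .
\]
The last term of \eqref{J} is $O(e^{-(z-\mu r)^2/(2r)})$ if $\mu\ge0$, and $O(e^{2\mu ct})$ if $\mu<0$. All remaining factors in $J^{(2)}$ are bounded by a power of $t^2/r$, and $t^2/r\ge t$. Hence $J^{(2)}$ decays exponentially in $t$.
\end{proof}

\begin{lemma}\label{L4}
Under $P_\mu$, let $H_\pm$ be the law of $\tau$ on the event $\{\tau=\tau_\pm<\infty\}$. Then $H_\pm$ has the density
\begin{equation}\label{volt}
J_{\pm\mu}(0,0;t)-\int_{(0,t)}J_{\pm\mu}(s,b(s);t)\,H_\pm(ds)-\int_{(0,t)}J_{\pm\mu}(s,0;t)\,H_\mp(ds).
\end{equation}
The law of $\tau_+$ on $(0,\infty)$ satisfies the equation for $H_+$ with the last term omitted.
\end{lemma}

\begin{proof}
Let $\vartheta$ be $\tau$ or $\tau_+$. For $z\ge b(t)$, the event $U(t)>z$ forces $\vartheta<t$. The strong Markov property gives
\begin{equation}\label{fortet}
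\bar F(t,0,z)=E_\mu\big[\bar F(t-\vartheta,U(\vartheta),z);\ \vartheta<t\big].
\end{equation}
Subtract this identity at $z=b(t)+\eta$ from the one at $z=b(t)$, multiply by $(b'(t)-\mu)/\eta$, and integrate over $[t_0,t_1]\subset(0,\infty)$. For bounded $z$ we have $q(r,y,z)\le C(1+r^{-1/2})$, so we may let $\eta\downarrow0$. This yields
\begin{equation}\label{fortet2}
\int_{t_0}^{t_1}(b'(t)-\mu)\,q(t,0,b(t))\,dt=E_\mu\int_{t_0}^{t_1}\ind_{\{\vartheta<t\}}(b'(t)-\mu)\,q(t-\vartheta,U(\vartheta),b(t))\,dt .
\end{equation}
Differentiation of \eqref{Fbar} shows that
\[
J_\mu(s,y;t)=2\frac d{dt}\bar F(t-s,y,b(t))+(b'(t)-\mu)\,q(t-s,y,b(t)).
\]
As $t\downarrow s>0$, $\bar F(t-s,y,b(t))$ tends to $1/2$ if $y=b(s)$, and to $0$ if $y=0$. By Lemma~\ref{L2}, these are the only possible values of $U(\vartheta)$. Now add to \eqref{fortet2} twice the increment over $[t_0,t_1]$ of \eqref{fortet} at $z=b(t)$. We obtain
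\[
\int_{t_0}^{t_1}J_\mu(0,0;t)\,dt=P_\mu\big(t_0\le\vartheta<t_1,\ U(\vartheta)=b(\vartheta)\big)+E_\mu\int_{t_0}^{t_1}\ind_{\{\vartheta<t\}}J_\mu(\vartheta,U(\vartheta);t)\,dt .
\]
Lemma~\ref{L3} justifies Fubini's theorem. This proves the claims for $H_+$ and $\tau_+$. The claim for $H_-$ follows on replacing $X$ by $-X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma~\ref{L1} it suffices to show that $P_\mu(\tau_+<T)=p_1(\mu)$ and $P_\mu(\tau<T)=p_2(\mu)$ for $|\mu|\neq c$. The exceptional cases follow from $X(t)/t\to\mu$ and $b(t)/t\to c$.

In the other cases, substitute \eqref{volt} into itself repeatedly and integrate over $(0,T)$. This gives the first $n$ terms of the series. The remainder is a sum of at most $2^{n+1}$ integrals, each of a product of $n$ kernels against $H_+$ or $H_-$. Put $\bar t=t/(1+t)$ and $a=1/2-\g$. Since $\bar t-\bar s\le\min(1,r)$, Lemma~\ref{L3} reads
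\[
|J_{\pm\mu}(s,y;t)|\,dt\le C(\bar t-\bar s)^{a-1}\,d\bar t
\]
for the signs that occur. By Dirichlet's integral, each $n$-fold integral is at most $(C\Gamma(a))^n/\Gamma(1+na)$. This bounds the terms and shows that the remainder tends to zero.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Here $b(t)=c(1+t)$, and we put $x=\mu/c$. Let $\tau_\pm(s)$ be defined like $\tau_\pm$, with the same boundary, but with $U$ and $D$ restarted from zero at time $s$. Write
\[
K_\pm f(s)=E_\mu\big[f(\tau_\pm(s));\ \tau_\pm(s)<\infty\big],\qquad
f_\kappa(t)=\exp\big(-c^2(\kappa^2-x^2)(1+t)/2\big).
\]
Note that $f_{|x|}=1$ and $\vp(\mu)f_\kappa(0)=\vp(c\kappa)$.

\begin{lemma}\label{L5}
For $x<1$ and $\kappa\ge|x|$,
\[
K_+f_\kappa=\sum_{n\ge0}\omega_n(\kappa,x)\,f_{R_n(\kappa,x)}.
\]
The partial sums are alternately upper and lower bounds. For $x>-1$ the same holds for $K_-$, with $-x$ in place of $x$.
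\end{lemma}

\begin{proof}
We have $R_n\ge2n+2-x$. Hence $\varrho_n=(R_n-x)/(R_n+x)$ lies in $(0,1+|x|]$. Put
\[
v_n(t,y)=\varrho_0\cdots\varrho_{n-1}\big(e^{c(R_n-x)y}+\varrho_ne^{-c(R_n+x)y}\big)f_{R_n}(t).
\]
Then $\partial_tv_n+\mu\partial_yv_n+\frac12\partial_y^2v_n=0$ and $\partial_yv_n(t,0)=0$. So $v_n(t,U(t))$ is a local martingale, also for the restarted process. Since $R_n+1=R_{n+1}-1$, on the boundary we have $v_n(t,b(t))=d_n(t)+d_{n+1}(t)$, where
\[
d_n(t)=\varrho_0\cdots\varrho_{n-1}\exp\big(-c^2[(R_n-1)^2-(1-x)^2](1+t)/2\big).
\]
Here $d_0=f_\kappa$ and $0<d_n\le(1+|x|)^ne^{-2c^2n^2}$. As $v_n$ is positive and increasing in $y$, it is bounded on $0\le y\le b(t)$. Moreover,
\[
v_n(t,y)\le C\exp\big(c(R_n-x)(y-c(1+t))\big)
\]
and $U(t)/t\to\mu^+<c$, so $v_n(t,U(t))\to0$. Optional stopping gives $v_n(s,0)=K_+(d_n+d_{n+1})(s)$. Since $(-1)^nv_n(s,0)=\omega_nf_{R_n}(s)$, we conclude that
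\[
\sum_{n=0}^N\omega_nf_{R_n}=K_+f_\kappa+(-1)^NK_+d_{N+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
a) For $\mu<c$ apply Lemma~\ref{L5} with $\kappa=|x|$. Then $R_{n-1}=2n-x$. With $u=2nc-\mu$,
\[
\omega_{n-1}=(-1)^{n-1}\frac{2n-x}n\prod_{i=1}^{n-1}\frac{i-x}i=(-1)^{n-1}\frac u{nc}\binom{u/c-n-1}{n-1},\qquad
\vp(\mu)f_{R_{n-1}}(0)=\vp(u).
\]
Integrate over $\mu<c$, that is, over $u>(2n-1)c$. Termwise integration is allowed because $|\omega_{n-1}|\le(u/c)^n/n!\le e^{u/c}$. The range $\mu>c$ contributes $\Pb(c)$. The terms $n=1$ and $n=2$ are evaluated by parts.

b) Let $|x|<1$ and write $H_\pm f=\int f\,dH_\pm$. Lemma~\ref{L2} and the strong Markov property give
\begin{equation}\label{renew}
K_\pm f(0)=H_\pm f+H_\mp K_\pm f .
\end{equation}
Let $\pi_\ell(x)=(\cdots K_+K_-K_+1)(0)$, with $\ell$ alternating factors. Iterating \eqref{renew} and using $H_\pm f\le K_\pm f(0)$ for $f\ge0$, we get
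\[
\Big|H_+1-\sum_{\ell=1}^N(-1)^{\ell-1}\pi_\ell(x)\Big|\le\pi_{N+1}(x).
\]
The same holds for $H_-1$ with $-x$ in place of $x$. Repeated use of Lemma~\ref{L5} gives
\[
\vp(\mu)\pi_\ell(x)=\sum_{\bn\in\mathbb N_0^\ell}w_\bn(x)\,\vp(c\kappa_\bn(x)),
\]
provided that the sum converges absolutely.

To check this, put $|\bn|=n_1+\dots+n_\ell$. As $\varrho_n\le2$, we have $|w_\bn|\le3^\ell2^{|\bn|}$. Further $\kappa_1\ge2n_1+1$, $\kappa_2\ge3$, and $\kappa_i\ge2n_i+1+(\kappa_{i-1}^2-1)^{1/2}$ for $i\ge2$. So $\kappa_i-\kappa_{i-1}$ is at least $2n_i$ for $i=2$ and at least $2n_i+1/2$ for $i\ge3$. Hence $\kappa_\bn\ge2|\bn|+\ell/2$. At most $2^{k+\ell}$ vectors $\bn$ have $|\bn|=k$. Therefore the series over all $\ell$ and $\bn$ converges absolutely, uniformly in $x$. Integrate $P_\mu(\tau<\infty)=H_+1+H_-1$ over $|\mu|<c$ and add $2\Pb(c)$.

c) The case $j=1$ follows from a). For $j=2$ we use
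\[
2\Psi_1-\Psi_2=P(\tau_+<\infty,\ \tau_-<\infty).
\]
By Lemma~\ref{L5}, the range $\mu>c$ contributes at most $\int_c^\infty(2+\mu/c)\vp(2c+\mu)\,d\mu=\vp(3c)/c$, and so does $\mu<-c$. For $|\mu|<c$ the conditional probability is $H_-K_+1+H_+K_-1\le\pi_2(x)+\pi_2(-x)$. Put $\kappa=1+\sqrt{4+(1-x)^2}$, so that $3\le\kappa\le4$ and $\kappa^2\ge9+(1-x)^2$. Two uses of the first upper bound in Lemma~\ref{L5} give
\[
\vp(\mu)\pi_2(x)\le(2-x)\frac{2\kappa}{\kappa-x}\,\vp(c\kappa)\le6\vp(3c)e^{-c^2(1-x)^2/2}.
\]
So this range contributes at most $6e^{-9c^2/2}$. Together with a),
\[
0\le2\Big(\Pb(c)+\frac{\vp(c)}c\Big)-\Psi_2\le\frac{\Pb(3c)}{c^2}+\frac{2\vp(3c)}c+6e^{-9c^2/2},
\]
which is at most $7e^{-9c^2/2}$ for $c\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

From now on $C$ and the implied constants are absolute. Put $\psi(s)=cs^\g$ and
\[
\Lambda=\frac{2-2\g}{1-2\g}\,\Pb(c).
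\]
From \eqref{M} we see that
\begin{equation}\label{LM}
\frac{\Pb(c)}{1-2\g}\le\Lambda\le M\le\frac{2\Pb(c)}{1-2\g}.
\end{equation}
We shall twice use the following identity. It holds for continuously differentiable $\chi$ with $\chi(0)=0$, and is proved by differentiating in $r_1$:
\begin{equation}\label{free}
2\Pb\Big(\frac{\chi(r_1)}{\sqrt{r_1}}\Big)+\int_0^{r_1}\chi'(r)\vp_r(\chi(r))\,dr=1+\int_0^{r_1}\Big(\frac{\chi(r)}r-\chi'(r)\Big)\vp_r(\chi(r))\,dr .
\end{equation}
Define
\[
N(\mu)=\int_0^\infty(b'(t)-\mu)\,q(t,0,b(t))\,dt,\qquad G=2\Pb(c)+\int_\R N(\mu)\vp(\mu)\,d\mu .
\]

\begin{lemma}\label{L6}
We have $\Psi_1\le G$ and $(1-c^{-2})M\le G\le(1+c^{-2})^2M$.
\end{lemma}

\begin{proof}
Let $\mu<c$. For $z=b(t)$ and $r\le t$ the bracket in \eqref{q} is nonnegative. This is clear if $\mu\le0$. If $\mu>0$, it follows from $\Pb(w/\sqrt r)\le(r/w)\vp_r(w)$ with $w=z+y+\mu r\ge2\mu r$. Apply \eqref{free} to the concave function $\chi(r)=b(s+r)-b(s)-\mu r$ and let $r_1\to\infty$. This gives
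\[
\int_s^\infty(b'(t)-\mu)\,q(t-s,b(s),b(t))\,dt\ge1 .
\]
By \eqref{fortet2} and monotone convergence, $N(\mu)\ge P_\mu(\tau_+<\infty)$.

Let $\mu>c$. The function $\theta=\mu-b'$ is nondecreasing. On the half-line where $\theta>0$, the function
\[
A(t)=\int_{b(t)}^\infty\big(1-e^{-2\theta(t)(z-b(t))}\big)q(t,0,z)\,dz
\]
takes values in $[0,1]$. The equation $\partial_tq=\frac12\partial_z^2q-\mu\partial_zq$ and integration by parts give
\[
A'(t)=\theta(t)q(t,0,b(t))+2\theta'(t)\int_{b(t)}^\infty(z-b(t))e^{-2\theta(t)(z-b(t))}q(t,0,z)\,dz\ge\theta(t)q(t,0,b(t)).
\]
So the negative part of the integrand of $N(\mu)$ has integral at most $1$. In particular $2+N(\mu)\ge1$. This proves $\Psi_1\le G$, and it also allows us to interchange the integrals in $G$.

Let $L(t)=-\min_{s\le t}X(s)$. By the reflection principle and Girsanov's theorem, $(U(t),L(t))$ has under $P_\mu$ the density
\[
\frac{2(z+l)}t\,\vp_t(z+l)\,e^{\mu(z-l)-\mu^2t/2},\qquad z,l>0 .
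\]
Hence it has under $P$ the density
\[
k_t(z,l)=\frac{2(z+l)}{t\sqrt{2\pi v}}\exp\Big(-\frac{z^2+l^2+2(1+2t)zl}{2v}\Big),\qquad v=t(1+t),
\]
and the conditional mean of $Z$ given $(U(t),L(t))=(z,l)$ is $(z-l)/(1+t)$. Put $s=t/(1+t)$ and $u=b(t)/\sqrt v=cs^{\g-1/2}$. Then
\[
b'(t)-\frac{b(t)-l}{1+t}=\frac{\psi'(s)+l}{1+t}=\frac{\g b(t)+tl}v .
\]
With $l=x\sqrt v$ we obtain
\begin{align}
G-2\Pb(c)&=\int_0^\infty\!\!\int_0^\infty\frac{\psi'(s)+l}{1+t}\,k_t(b(t),l)\,dl\,dt\label{G1}\\
&=\int_0^\infty\frac{2\vp(u)}t\int_0^\infty(\g u+tx)(u+x)\,e^{-x^2/2-(1+2t)ux}\,dx\,dt.\notag
\end{align}
Dropping $e^{-x^2/2}$ and changing to the variable $s$, we get the upper bound
\[
\int_0^1\vp(u)\Big[\frac{2\g u}{1+s}+\frac{2(\g+(1-\g)s)}{(1+s)^2\,u}+\frac{4s(1-s)}{(1+s)^3\,u^3}\Big]\frac{ds}s,
\qquad\Big|\frac{ds}s\Big|=\frac2{1-2\g}\frac{du}u .
\]
The first term gives $M-2\Pb(c)$. The other two terms in the bracket are at most $1/u$ and $1/(2u^3)$. By \eqref{LM} they contribute at most $(2c^{-2}+c^{-4})M$. For the lower bound, keep only $\g u^2$ in the product $(\g u+tx)(u+x)$, and use $e^{-x^2/2}\ge1-x^2/2$ and $u\geq c$.
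\end{proof}

\begin{lemma}\label{L7}
Let $\vartheta>0$ be a stopping time of $X$ with $U(\vartheta)=0$ on $\{\vartheta<\infty\}$. On this event, the conditional probability, given the past of $X$, that $U$ reaches $b$ after time $\vartheta$ is at most $\Psi_1$. Consequently
\[
\frac{2\Psi_1}{1+\Psi_1}\le\Psi_2\le2\Psi_1 .
\]
\end{lemma}

\begin{proof}
By \eqref{XW} and the strong Markov property of $W$,
\[
X\big(\vartheta+(1+\vartheta)r\big)=(1+r)X(\vartheta)+\sqrt{1+\vartheta}\,X'(r),\qquad r\ge0,
\]
where $X'$ is a copy of $X$ that is independent of the past. As $U(\vartheta)=0$, we have $X(\vartheta)\le0$. So $U(\vartheta+(1+\vartheta)r)\le\sqrt{1+\vartheta}\,U'(r)$, with $U'$ built from $X'$. On the other hand $b(\vartheta+(1+\vartheta)r)\ge(1+\vartheta)b(r)$. This proves the first claim. By Lemma~\ref{L2} and symmetry it gives
\[
2\Psi_1-\Psi_2=2P(\tau_-<\tau_+<\infty)\le\Psi_2\Psi_1 .\qedhere
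\]
\end{proof}

For $0<s<t\le1$ and $r=t-s$ put
\[
h(w)=\Big(\frac wr-\psi'(t)\Big)\vp_r(w),\qquad h_0(t)=\frac{1-\g}t\,u\vp(u),\qquad u=ct^{\g-1/2}.
\]
Then $\int_0^1h_0(t)\,dt=\Lambda$.

\begin{lemma}\label{L8}
Let $1/4\le\g<1/2$, and let $w=w(t)$ be one of $\psi(t)-\psi(s)$, $\psi(t)$ and $\psi(t)+\psi(s)$. If $c$ exceeds an absolute constant, then for all $s\in(0,1)$
\[
\int_s^1|h(w)-h_0(t)|\,dt\le C(c^{-2}+\Lambda/c).
\]
\end{lemma}

\begin{proof}
Put $\rho=s/t$ and $\zeta=w/\sqrt r$. If $\rho<c^{-12}$, then $w/\psi(t)$ and $r/t$ are both $1+O(c^{-3})$. Hence $h(w)$ and $h_0(t)$ lie between the two functions
\[
(1\mp\eta)\frac{1-\g}t\,u\vp\big((1\pm\eta)u\big),\qquad \eta=Cc^{-3}.
\]
Each of these has integral $\Lambda(1+O(1/c))$ over $(0,1)$.

Now let $\rho\ge c^{-12}$. For $w=\psi(t)-\psi(s)$, inequality \eqref{delta}, which also holds for $\psi$, gives $0\le h(w)\le\zeta\vp(\zeta)/t$. Also $\zeta\ge c\g\sqrt{1-\rho}$, because $1-\rho^\g\ge\g(1-\rho)$. For the other two choices, $\zeta\ge c/\sqrt{1-\rho}$ and $0\le h(w)\le\zeta\vp(\zeta)/r\le\zeta^3\vp(\zeta)/t$. So in every case $h(w)$ and $h_0(t)$ are at most $Ct^{-1}e^{-c^2(1-\rho)/64}$. Finally,
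\[
\int_{c^{-12}}^1e^{-c^2(1-\rho)/64}\,\frac{d\rho}\rho=O(c^{-2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
a) This follows from Lemmas~\ref{L6} and~\ref{L7}.

b) By enlarging $C$ we may assume that $c$ is large and $M$ is small. By a) and Lemma~\ref{L7} it is enough to treat $j=1$.

Let $\g\le1/4$. We have $U\ge X$, and $\psi$ lies below its tangent at $1$. So $\Psi_1$ is at least the probability that $W$ crosses this tangent on $[0,1]$. That is,
\[
\Psi_1\ge\Pb(c)+e^{-2c^2\g(1-\g)}\Pb((1-2\g)c)\ge\frac{2-2\g}{1-2\g}\,\frac{\vp(c)}c\,(1-4c^{-2}).
\]
With $s=(c/u)^{2/(1-2\g)}$ we have $2/(1+s)\le s^{-1/2}\le(u/c)^2$. Hence
\[
M\le\frac{2-2\g}{1-2\g}\,\frac{\vp(c)}c\,(1+c^{-2}),
\]
and the claim follows.

Let $\g\ge1/4$. We use the time scale $s=t/(1+t)$ and regard $U$ and $L$ as functions of $s$. Then
\[
V(s):=\frac{U-b(t)}{1+t}=W(s)-\psi(s)+(1-s)L .
\]
For $\eta>0$ put
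\[
Y_\eta=2\cdot\ind_{\{W(1)>c\}}+\frac1\eta\int_0^1(\psi'(s)+L)\,\ind_{\{0<V(s)<\eta\}}\,ds .
\]
By \eqref{G1} and Fatou's lemma, $G\le\liminf_{\eta\downarrow0}EY_\eta$.

Let $s_1$ be the first positive time at which $V=0$. Let $s_n'$ be the first time after $s_n$ at which $U=0$, and $s_{n+1}$ the first time after $s_n'$ at which $V=0$. Times that do not exist in $(0,1)$ are set to $1$. Lemma~\ref{L7} gives $P(s_n<1)\le\Psi_1^n$. The process $V$ is positive only on the intervals $(s_n,s_n')$, and $W(1)>c$ forces $s_1<1$. On $(s_n,s_n')$ the process $L$ is constant, say equal to $L_n$, and
\[
V(s_n+r)=W(s_n+r)-W(s_n)-\chi_n(r),\qquad\chi_n(r)=\psi(s_n+r)-\psi(s_n)+L_nr .
\]
Therefore $Y_\eta\le\sum_n\ind_{\{s_n<1\}}Y_{\eta,n}$, where
\[
Y_{\eta,n}=2\cdot\ind_{\{W(1)>c\}}+\frac1\eta\int_0^{1-s_n}\chi_n'(r)\,\ind_{\{0<W(s_n+r)-W(s_n)-\chi_n(r)<\eta\}}\,dr .
\]
Note that $c-W(s_n)=\chi_n(1-s_n)$, that $\chi_n\ge0$, and that $\vp_r$ decreases on $[0,\infty)$. So the conditional mean of $Y_{\eta,n}$, given the past at $s_n$, is at most the left side of \eqref{free} with $\chi=\chi_n$ and $r_1=1-s_n$. On the right side of \eqref{free}, the factor $\chi_n/r-\chi_n'$ is nonnegative and does not involve $L_n$. Since $L_n\ge0$, that side is at most
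\[
1+\int_{s_n}^1h\big(\psi(t)-\psi(s_n)\big)\,dt\le1+C(c^{-2}+M),
\]
by Lemma~\ref{L8} and \eqref{LM}. Summing over $n$ and using Lemma~\ref{L6},
\[
(1-c^{-2})M\le G\le\big(1+C(c^{-2}+M)\big)\frac{\Psi_1}{1-\Psi_1}.
\]
As $\Psi_1\le2M$ by a), this proves b).

c) It suffices to consider sequences with $c\to\infty$ and $M\to\lambda\in[0,\infty]$. The case $\lambda=0$ follows from a) and b). The case $\lambda=\infty$ follows from that of finite $\lambda$, because $\Psi_j$ increases with $\g$, while $M$ is continuous in $\g$ and equals $2\Pb(c)$ at $\g=0$.

So let $0<\lambda<\infty$. By \eqref{LM}, $1-2\g=O(\Pb(c))$. Hence $(c/u)^{2/(1-2\g)}\to0$ uniformly in $u\ge c+c^{-2}$. Since $\Pb(c+O(c^{-2}))\sim\Pb(c)$, it follows that $2\Lambda\to\lambda$. This remains true if $c$ is changed by $O(c^{-2})$.

We first remove the drift. We have $b(t)\ge c\sqrt{t(1+t)}$, and by the law of the iterated logarithm
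\[
\sup_{t\ge c^{-8}}\frac{\max(U(t),D(t))}{\sqrt{t(1+t)}}=O_P\big(\sqrt{\log\log c}\big).
\]
So crossings after time $c^{-8}$ have probability $o(1)$. For $t\le c^{-8}$ and $|Z|\le c^2$, the drift changes $U$ and $D$ by at most $c^{-2}t^\g$, and $b(t)=ct^\g(1+O(c^{-8}))$. Now rescale $(0,c^{-8}]$ to $(0,1]$, which multiplies the threshold by $c^{4(1-2\g)}=1+o(c^{-3})$. Up to $o(1)$, $\Psi_j$ thus lies between two crossing probabilities on $(0,1]$ under $P_0$, for boundaries $c't^\g$ with $c'=c+O(c^{-2})$. It is therefore enough to show that for $\mu=0$, horizon $1$ and boundary $\psi$ the crossing probability is $1-e^{-2j\Lambda}+o(1)$.

On bounded intervals, the proofs of Lemmas~\ref{L2}--\ref{L4} use only properties that $\psi$ shares with $b$. So Lemma~\ref{L4} applies to $\psi$, and the kernel becomes
\[
J_0(s,y;t)=h(\psi(t)-y)+h(\psi(t)+y),\qquad J_0(0,0;t)=2h_0(t).
\]
Let $H$ be the distribution function of $\tau_+$ if $j=1$, and of $\tau$ if $j=2$. By \eqref{volt} and Lemma~\ref{L8},
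\[
H'(t)=2jh_0(t)\,(1-H(t))+e(t)\quad\text{a.e.},\qquad\int_0^1|e(t)|\,dt\to0 .
\]
Solving this linear equation with $H(0)=0$ gives $1-H(1)=e^{-2j\Lambda}+o(1)$.
\end{proof}

\end{document}
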